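# Hecke algebras as semigroup crossed products: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laca and Larsen realized Hecke algebras of semidirect products as crossed products by Ore semigroups, and Baumgartner et al. extended this to non-split extensions. We remove the Ore hypothesis. For any group extension and any generating monoid of compressions, the Hecke C\*-algebra is canonically the semigroup crossed product if and only if certain subsets of the quotient group are simply connected. We prove algebraic versions that contain the Ore theorems, and decide the question for families built from right-angled Artin groups and integer matrices. We also answer questions of Kaliszewski–Landstad–Quigg and Palma on enveloping C\*-algebras of Hecke algebras.

## 1. Introduction

### 1.1 Setting

For a Hecke pair $(\Gamma,H)$, let $\mathcal H(\Gamma,H)$ be the Hecke \*-algebra, with the conventions of [LL]. Write $[\gamma]$ for the characteristic function of $H\gamma H$, and put

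$$L(\gamma)=|H\gamma H/H|,\qquad R(\gamma)=L(\gamma^{-1}),\qquad \langle\gamma\rangle=(L(\gamma)R(\gamma))^{-1/2}[\gamma].$$

We use two completions. The enveloping C\*-algebra $C_u^*(\Gamma,H)$ need not exist. The completion $C_p^*(\Gamma,H)$ defined by the unitary representations of $\Gamma$ always exists. It is the corner $pC^*(\overline\Gamma)p$ of the group C\*-algebra of the Schlichting completion [KLQ].

**Standing assumptions.**

- $H\le N\trianglelefteq\Gamma$, and $(N,H)$ is a Hecke pair.
- $S$ is a submonoid of $G=\Gamma/N$ that generates $G$ as a group.
- Each $s\in S$ has a lift $c(s)\in\Gamma$ such that $c(s)^{-1}Hc(s)$ is a finite-index subgroup of $H$. We take $c(1)=1$.

Then $(\Gamma,H)$ is a Hecke pair, because the commensurator of $H$ is a subgroup. The elements $v_s=\langle c(s)\rangle$ are isometries.

Let $D$ be $\mathcal H(N,H)$ or $C_p^*(N,H)$. The elements $\alpha_s(d)=v_sdv_s^*$ and $\omega(s,t)=v_sv_tv_{st}^*$ lie in $D$. The *crossed product* $D\rtimes S$ is the universal unital \*-algebra, respectively C\*-algebra, generated by a unital copy of $D$ and elements $u_s$ satisfying

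$$u_s^*u_s=1,\qquad u_sdu_s^*=\alpha_s(d),\qquad u_su_t=\omega(s,t)u_{st}.\tag{1}$$

If $\Gamma=N\rtimes G$ and $c(s)=s$, the last relation becomes $u_su_t=u_{st}$, and this is the crossed product of [LL]. Sending $u_s$ to $v_s$ gives canonical maps

$$\Phi_{\rm alg}:\mathcal H(N,H)\rtimes S\to\mathcal H(\Gamma,H),\qquad \Phi_p:C_p^*(N,H)\rtimes S\to C_p^*(\Gamma,H).$$

### 1.2 Previously known results

Laca and Larsen [LL, Theorem 1.9 and errata] proved that $\Phi_{\rm alg}$ is an isomorphism for semidirect products satisfying the Ore condition $G=S^{-1}S$. This generalized work of Arledge, Laca, Raeburn and Brenken.

Baumgartner et al. [B] introduced twisted semigroup crossed products of \*-algebras and removed the splitting assumption. They still require $G=S^{-1}S$. To my knowledge this is the strongest previous theorem of this kind.

Without the Ore condition there are descriptions by crossed products of groups: Green twisted crossed products [KLQ] and, for $H\trianglelefteq N$, twisted partial crossed products [E]. These do not say when the relations (1) present the Hecke algebra.

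### 1.3 New results

Preorder $G$ by $g\le gs$ for $s\in S$. For $X\subseteq G$, let $\Delta(X)$ be the simplicial complex of finite sets of pairwise comparable elements of $X$. Call $X$ *connected* or *simply connected* if $\Delta(X)$ is. Connected sets are nonempty, and simply connected sets are connected.

For an irreducible unitary representation $\sigma$ of $N$ with a nonzero $H$-fixed vector, put

$$X_\sigma=\{\gamma N\in G:\ \sigma\text{ has a nonzero }\gamma H\gamma^{-1}\text{-fixed vector}\}.$$

**Theorem A.** *Under the standing assumptions alone, $\Phi_p$ is surjective if and only if every $X_\sigma$ is connected. It is an isomorphism if and only if every $X_\sigma$ is simply connected.*

For a primitive ideal $\mathfrak p$ of $D$, put

$$X_{\mathfrak p}=\{g\in G:\ [\gamma][\delta]^*\notin\mathfrak p\text{ for some }\gamma,\delta\in g\}.$$

**Theorem B.**

1. *If $\Phi_{\rm alg}$ is surjective (respectively bijective), then $X_{\mathfrak p}$ is connected (respectively simply connected) for every primitive ideal $\mathfrak p$ of $\mathcal H(N,H)$.*
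2. *Both converses hold under the following condition.*

   **(F)** *Any finitely many $N$-conjugates of $H$ have finite index in the subgroup they generate.*
3. *Do not assume (F). Let $M$ be a monoid with $S^{-1}\subseteq M\subseteq\{\gamma N:\gamma H\gamma^{-1}\subseteq H\}$. If $M$ is simply connected and $M\cap gM$ is connected for every $g\in G$, then $\Phi_{\rm alg}$ is an isomorphism.*

Condition (F) holds whenever $H\trianglelefteq N$. I do not know whether it can be dropped from part 2.

Part 3 contains the Ore case, split or not. If $G=S^{-1}S$, take $M=S^{-1}$. Then $\Delta(M)$ is a cone. Any two elements of $G$ have a common lower bound, so $M\cap gM$ is connected.

The next theorem gives many isomorphisms beyond the Ore case. Let $\Lambda$ be a nonempty finite flag complex, $G$ its right-angled Artin group, and $S$ the monoid generated by the vertices. The Ore condition holds only when $\Lambda$ is a simplex, since nonadjacent vertices $a,b$ satisfy $Sa\cap Sb=\emptyset$.

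**Theorem C.** *For this pair $(G,S)$, the following hold for both $\Phi_{\rm alg}$ and $\Phi_p$.*

1. *Let $\Gamma=\mathbb Z[\frac12]\rtimes G$, with every vertex acting as multiplication by $\frac12$, and let $H=\mathbb Z$. The map is surjective if and only if $\Lambda$ is connected, and bijective if and only if $\Lambda$ is simply connected.*
2. *For every $\Lambda$ there is a pair $(N\rtimes G,H)$, with $N$ abelian, for which the map is bijective and $S=\{g\in G:g^{-1}Hg\subseteq H\}$.*

In part 2 the monoid $S$ cannot be enlarged, so no Ore monoid of compressions generates $G$ unless $\Lambda$ is a simplex. By part 1 and the Adian–Rabin theorem, no algorithm decides from $\Lambda$ whether the Laca–Larsen presentation is valid.

Finally we consider $C_u^*$. If $\Phi_{\rm alg}$ is bijective and $C_u^*(N,H)$ exists, the universal properties give $C_u^*(\Gamma,H)\cong C_u^*(N,H)\rtimes S$. The arXiv version of [LL] asserts more, in Theorem 1.11 and the sentence after it: existence of $C_u^*(\Gamma,H)$ forces existence of $C_u^*(N,H)$, and the latter embeds in the former. Both assertions fail.

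Palma [P, §7] records three questions, the first due to [KLQ]. Suppose $C_u^*(\Gamma,H)$ exists.

- Must it equal $C_p^*(\Gamma,H)$?
- Must it equal $C^*(L^1(\Gamma,H))$?
- Must $\mathcal H(\Gamma,H)$ be a $BG^*$-algebra, meaning that all its \*-representations on inner product spaces are by bounded operators?

All three answers are negative. I know of no earlier counterexamples.

**Theorem D.**

1. *There is a pair satisfying the hypotheses of [LL] for which $C_u^*(\Gamma,H)$ exists, $C_u^*(N,H)$ does not exist, and $\mathcal H(\Gamma,H)$ is not a $BG^*$-algebra.*
2. *There are a Coxeter group $W$ and a subgroup $K$ of order two such that $C_u^*(W,K)$ exists, but its canonical maps onto $C^*(L^1(W,K))$ and $C_p^*(W,K)$ are not injective.*
3. *There is a pair satisfying the hypotheses of [LL] for which both enveloping algebras exist, but $C_u^*(N,H)\to C_u^*(\Gamma,H)$ is not injective.*

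**Sources of ideas.** We use the $G$-grading and its ideals in the manner of Exel's theory of partial actions and Fell bundles. Recovery of a Fell bundle from its positive fibres was studied for Ore monoids in [AM], and for semi-saturated orthogonal bundles over quasi-lattice orders in [S]. The geometry behind Theorem C(1) is that of Bestvina and Brady [BB].

## 2. The grading

We recall standard facts from [KLQ], adjusted by the modular function to the involution of [LL]. Let $\sigma$ be a unitary representation of $\Gamma$, and let $P$ project onto its $H$-fixed vectors. Then

$$\pi_\sigma(\langle\gamma\rangle)=P\sigma(\gamma)P$$

defines a \*-representation of $\mathcal H(\Gamma,H)$ on the range of $P$. It is faithful when $\sigma$ is the representation on $\ell^2(\Gamma/H)$. The norm of $C_p^*(\Gamma,H)$ is $\sup_\sigma\|\pi_\sigma(\cdot)\|$. Its irreducible representations are the $\pi_\sigma$ with $\sigma$ irreducible and $P\ne0$.

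If $c^{-1}Hc\subseteq H$, then $\sigma(c)$ preserves the range of $P$. Hence

$$\langle\gamma\rangle\langle c\rangle=\langle\gamma c\rangle,\qquad \langle c\rangle^*\langle\gamma\rangle=\langle c^{-1}\gamma\rangle.\tag{2}$$

In particular $\langle c\rangle$ is an isometry.

We treat two cases together.

- **Algebraic case:** $B=\mathcal H(\Gamma,H)$ and $B_g=\operatorname{span}\{[\gamma]:\gamma\in g\}$. Products of subspaces are linear spans. Primitive ideals are annihilators of simple modules.
- **C\*-case:** $B=C_p^*(\Gamma,H)$ and $B_g$ is the closed span. All ideals, sums and products of subspaces are taken closed.

In both cases $B_gB_h\subseteq B_{gh}$ and $B_g^*=B_{g^{-1}}$.

**Lemma 2.1.** *In the C\*-case:*

(a) *$B_1=C_p^*(N,H)$.*

(b) *The coordinate projections extend to contractions $B\to B_g$.*

(c) *A unital \*-representation $\rho$ of $\mathcal H(\Gamma,H)$ extends to $B$ if its restriction to $\mathcal H(N,H)$ extends to $B_1$.*

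*Proof.* (a) Every unitary representation of $N$ is contained in the restriction of its induced representation.

(b) If $\lambda$ is the regular representation of $G$, then $\pi_{\sigma\otimes\lambda}(\sum b_g)=\sum\pi_\sigma(b_g)\otimes\lambda_g$. Take matrix coefficients in the second factor.

(c) For homogeneous $b$ we have $\|\rho(b)\|^2=\|\rho(b^*b)\|\le\|b\|^2$, so $\rho$ extends to each $B_g$. Choose $\gamma_i\in g_i$ for $1\le i\le n$. The matrices with $(i,j)$-entry in $B_{g_i^{-1}g_j}$ form a C\*-subalgebra of $M_n(B)$, on which $\rho$ gives a \*-representation entrywise. This subalgebra contains the positive matrix $(\langle\gamma_i^{-1}\gamma_j\rangle)$.

Thus $\gamma\mapsto\rho(\langle\gamma\rangle)$ is positive definite. By Naimark's dilation theorem it equals $V^*\sigma(\gamma)V$ for a unitary representation $\sigma$ and an isometry $V$. It equals $1$ on $H$, so $H$ fixes the range of $V$. Hence $\rho=V^*\pi_\sigma(\cdot)V$ is contractive. ∎

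So $B_1=D$ in both cases. Define the self-adjoint ideals

$$I_g=B_gB_g^*,\qquad I_F=\bigcap_{g\in F}I_g\quad(F\subseteq G\text{ finite}).$$

Then $X_{\mathfrak p}=\{g:I_g\not\subseteq\mathfrak p\}$, and this set contains $1$. Primitive ideals are prime, so

$$F\subseteq X_{\mathfrak p}\iff I_F\not\subseteq\mathfrak p.\tag{3}$$

**Lemma 2.2.** *In the C\*-case, $X_{\ker\pi_\sigma}=X_\sigma$. In the algebraic case with $H\trianglelefteq N$, if $\mathfrak p$ is the annihilator of a simple $\mathbb C[N/H]$-module $V$, then*

$$X_{\mathfrak p}=\{\gamma N:\gamma H\gamma^{-1}\text{ acts trivially on }V\}.$$

*Proof.* Fix $\gamma\in g$. For a unitary representation $\tau$ of $\Gamma$, the projection onto the $\gamma H\gamma^{-1}$-fixed vectors is $P_\gamma=\tau(\gamma)P\tau(\gamma)^{-1}$. The ideal $I_g$ is spanned by the elements $\langle n\gamma\rangle\langle m\gamma\rangle^*$ with $n,m\in N$, and

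$$\pi_\tau(\langle n\gamma\rangle\langle m\gamma\rangle^*)=P\tau(n)P_\gamma\tau(m)^{-1}P.$$

Choose $\tau$ whose restriction to $N$ contains $\sigma$, and restrict this identity to the space of $\sigma$. There the $N$-translates of the $H$-fixed vectors span a dense subspace. So all these operators vanish there exactly when $P_\gamma$ does.

If $H\trianglelefteq N$, the same identity gives $I_g=De_g$. Here $e_g$ is the averaging idempotent of the image of $\gamma H\gamma^{-1}$ in $N/H$, a finite normal subgroup. As $e_g$ is central, it acts on $V$ as $0$ or $1$. ∎

**Lemma 2.3.** *In the algebraic case, assume (F). For each finite subset of $B_g$ there is $e\in I_g$ with $eb=b$ for all $b$ in that subset.*

*Proof.* It suffices to treat $\langle\gamma_1\rangle,\dots,\langle\gamma_k\rangle$ with $\gamma_i\in g$. On $\ell^2(\Gamma/H)$ consider the finite sum

$$A=\sum_i\ \sum_{\delta H\subseteq H\gamma_iH}P_\delta.$$

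By (F), conjugated by $\gamma_1$, the groups $\delta H\delta^{-1}$ occurring here have finite index in the group $K$ they generate. Choose a finite-index normal subgroup $K_0$ of $K$ contained in all of them. On the $K_0$-fixed vectors, $A$ acts as an element of $\mathbb C[K/K_0]$, and on their orthogonal complement it vanishes. So $A$ has finite spectrum.

The operator $A$ commutes with $H$, hence with $P$. Its restriction to the range of $P$ represents

$$a=\sum_iL(\gamma_i)\langle\gamma_i\rangle\langle\gamma_i\rangle^*\in I_g.$$

The range projection $e$ of $a$ is therefore a polynomial in $a$ without constant term. Thus $e\in I_g$, and $(1-e)a(1-e)=0$ gives $e\langle\gamma_i\rangle=\langle\gamma_i\rangle$. ∎

We say that *local units are available* in the C\*-case, and in the algebraic case under (F). Lemma 2.3, or the use of approximate units, then gives

$$I_gB_g=B_g,\qquad b\in bB_g^*B_g\ \ (b\in B_g),\qquad I_gJ=I_g\cap J\tag{4}$$

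for every ideal $J$ of $D$. In the algebraic case each finite subset of $I_F$ has a left unit in $I_F$: multiply left units taken from the $I_g$, $g\in F$.

**Lemma 2.4.** *Suppose local units are available. Let $J$ be an ideal of $D$. If every primitive ideal containing $J$ contains $I_F$, then $I_F\subseteq J$.*

*Proof.* In a C\*-algebra, a closed ideal is an intersection of primitive ideals. In the algebraic case, the image of $I_F$ lies in the Jacobson radical of $D/J$. Given $a\in I_F$, choose $e\in I_F$ with $(1-e)a=0$. Since $1-e$ is invertible modulo $J$, we get $a\in J$. ∎

## 3. Bimodules attached to paths

Write $U=D\rtimes S$, and let $\Phi:U\to B$ be the canonical map. It is the identity on $D$, so $D$ embeds in $U$. Put $T=S\cup S^{-1}$. For $s\in S$ define

$$E_s=Du_s,\qquad E_{s^{-1}}=u_s^*D.$$

**Lemma 3.1.** *These are well-defined $D$-bimodules, with $E_1=D$ and $\Phi(E_t)=B_t$. If $t,t',tt'\in T$, then $E_tE_{t'}\subseteq E_{tt'}$.*

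*Proof.* Relations (1) give $u_1=1$ and $u_sd=\alpha_s(d)u_s$, so $E_s$ is a bimodule. They also give

$$u_s^*du_s=u_s^*\alpha_s(1)d\alpha_s(1)u_s=u_s^*\alpha_s(v_s^*dv_s)u_s=v_s^*dv_s\in D.$$

Since $\omega(s,t)^*\omega(s,t)=\alpha_{st}(1)$, we have $u_{st}=\omega(s,t)^*u_su_t$. Hence, for $s,t\in S$,

$$E_s^*E_s=D,\qquad E_sE_s^*\subseteq D,\qquad E_sE_t=E_{st}.\tag{5}$$

If both $s$ and $s^{-1}$ lie in $S$, then $E_s^*=E_s^*E_s(Du_{s^{-1}})=Du_{s^{-1}}$, so the two definitions agree. Every $b\in B_s$ equals $(bv_s^*)v_s$, so $\Phi(E_s)=B_s$.

For the last assertion we may assume $tt'\in S$, by taking adjoints. If $t^{-1}\in S$, then $E_{t'}=E_{t^{-1}}E_{tt'}$. If $t'^{-1}\in S$, then $E_t=E_{tt'}E_{t'^{-1}}$. Otherwise $t,t'\in S$. In each case (5) applies. ∎

A *path* is a sequence $w=(1=g_0,g_1,\dots,g_n=g)$, with $n\ge1$, such that each $t_i=g_{i-1}^{-1}g_i$ lies in $T$. Put

$$E_w=E_{t_1}\cdots E_{t_n},\qquad B_w=B_{t_1}\cdots B_{t_n},\qquad I_w=I_{\{g_0,\dots,g_n\}}.$$

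Then $U=\sum_wE_w$. Both $E_wE_w^*$ and $E_w^*E_w$ lie in $D$, by Lemma 3.1. In the C\*-case the C\*-identity therefore makes $\Phi$ isometric on $E_w$. In both cases $\Phi(E_w)=B_w$ and $E_wE_w^*=B_wB_w^*$.

The grading gives

$$I_{g_1}\cdots I_{g_{n-1}}B_g\subseteq B_w,\qquad B_wB_g^*\subseteq I_w.\tag{6}$$

For the first inclusion, use $B_{g_{i-1}}^*B_{g_i}\subseteq B_{t_i}$. For the second, split the product after its $i$th factor to see that it lies in $I_{g_i}$.

We use the standard description of edge-path homotopy. Paths in $X$ are homotopic in $\Delta(X)$ relative to their endpoints exactly when they differ by finitely many moves

$$(\dots,x,z,\dots)\longleftrightarrow(\dots,x,y,z,\dots),$$

where $x,y,z\in X$ are pairwise comparable, with repetitions allowed. If $w'$ comes from $w$ by such an insertion, Lemma 3.1 gives

$$E_{w'}\subseteq E_w.\tag{7}$$

**Lemma 3.2.** *Suppose local units are available, and let $w$ end at $g$.*

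(a) *$B_w=I_wB_g$ and $E_wE_w^*=I_w$.*

(b) *$E_w=I_wE_w$, and $\Phi$ is injective on $E_w$.*

(c) *If $w$ and $w'$ are homotopic in $\Delta(F)$, with $F$ finite, then $I_FE_w=I_FE_{w'}$.*

*Proof.* (a) By (4) and (6),

$$I_wB_g\subseteq B_w\subseteq B_wB_g^*B_g\subseteq I_wB_g.$$

Hence $B_wB_w^*=I_wI_gI_w=I_w$.

(b) In the C\*-case, $E_w$ is a left Hilbert module over $E_wE_w^*$, so $E_w=E_wE_w^*E_w$. We have already seen that $\Phi$ is isometric on it.

In the algebraic case we prove $E_w=E_wE_w^*E_w$ by induction on the length. For one edge it follows from (5). Write $E_w=EE_t$ with $E=EE^*E$, and put $J=E^*E$. By (4), $JI_t\subseteq J\cap I_t=I_tJ$. So

$$E_w=EJI_tE_t\subseteq EI_tJE_t=E_wE_w^*E_w\subseteq E_w.$$

Thus each $x\in E_w=I_wE_w$ has a left unit $e\in I_w=E_wE_w^*$. If $\Phi(x)=0$, then $E_w^*x\subseteq D\cap\ker\Phi=0$. Hence $x=ex=0$.

(c) It suffices to treat one insertion. By (7), both subspaces lie in $E_w$. By (a), both have image $I_FB_g$. They are equal by (b). ∎

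## 4. Proofs of Theorems A and B

By Lemmas 2.2 and 2.3, the next two propositions prove Theorem A and parts 1 and 2 of Theorem B. Note first that $\Phi$ is surjective if and only if

$$B_g=\sum_{w\text{ ending at }g}B_w\qquad\text{for every }g.\tag{8}$$

In the C\*-case this uses Lemma 2.1(b).

**Proposition 4.1.** *Suppose local units are available. If every $X_{\mathfrak p}$ is connected, then $\Phi$ is surjective. If every $X_{\mathfrak p}$ is simply connected, then $\Phi$ is bijective.*

*Proof.* Assume connectedness. Fix $g$, and let $J$ be the sum of the $I_w$ over paths ending at $g$. If $I_g\not\subseteq\mathfrak p$, some such path lies in $X_{\mathfrak p}$, so $J\not\subseteq\mathfrak p$ by (3). Lemma 2.4 gives $I_g\subseteq J$. Hence $B_g=I_gB_g\subseteq\sum_wI_wB_g=\sum_wB_w$, which is (8).

Now assume simple connectedness. We claim that $E_w\subseteq D$ for every loop $w$. Consider the ideal

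$$J=\{d\in D:dE_w\subseteq D\}.$$

Suppose $I_w\not\subseteq\mathfrak p$. Then $w$ lies in $X_{\mathfrak p}$, so it contracts in $\Delta(F)$ for some finite $F\subseteq X_{\mathfrak p}$. Lemma 3.2(c) gives $I_FE_w=I_FD\subseteq D$. Thus $I_F\subseteq J$, and $J\not\subseteq\mathfrak p$ by (3). Lemma 2.4 now gives $I_w\subseteq J$. So $E_w=I_wE_w\subseteq D$, as claimed.

Let $U_g$ be the sum of the $E_w$ over paths ending at $g$. Then

$$U_gU_h\subseteq U_{gh},\qquad U_g^*=U_{g^{-1}},\qquad U_1=D.$$

In the algebraic case, (8) gives $U_gU_g^*=I_g$, and Lemma 3.2(b) gives $U_g=I_gU_g$. If $x\in U_g\cap\ker\Phi$, then $U_g^*x\subseteq D\cap\ker\Phi=0$. Since $x$ has a left unit in $U_gU_g^*$, we get $x=0$. As $U=\sum U_g$ and $B=\bigoplus B_g$, the map $\Phi$ is injective.

In the C\*-case, $U_g^*U_g\subseteq D$ shows that $\Phi$ is isometric on $U_g$, and its image is $B_g$ by (8). The inverse maps combine to a \*-homomorphism $\mathcal H(\Gamma,H)\to U$ that is isometric on $\mathcal H(N,H)$. By Lemma 2.1(c) it extends to $B$. The extension is a left inverse of $\Phi$, as one checks on generators. ∎

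**Proposition 4.2.** *If $\Phi$ is surjective, every $X_{\mathfrak p}$ is connected. If $\Phi$ is bijective, every $X_{\mathfrak p}$ is simply connected. Local units are not required.*

*Proof.* Put $X=X_{\mathfrak p}$. If $\Phi$ is surjective, (8) and (6) give $I_g\subseteq\sum_wI_w$, summed over paths ending at $g$. For $g\in X$, one of these $I_w$ is not contained in $\mathfrak p$, and that path lies in $X$. So $X$ is connected.

Now let $\Phi$ be bijective. We construct a representation of $U$ over the universal cover of $\Delta(X)$. For $g\in G$ put

$$Q_g=B_{g^{-1}}\big/\{b\in B_{g^{-1}}:B_gb\subseteq\mathfrak p\}.$$

Then $Q_1=D/\mathfrak p$, and $Q_g\ne0$ exactly when $g\in X$. Left multiplication by $a\in B_t$ induces a map $Q_g\to Q_{gt^{-1}}$.

Let $Q=\bigoplus_xQ_{\bar x}$, where $x$ runs over the vertices of the universal cover and $\bar x$ is its image in $X$. For $t\in T$ and $a\in B_t$, define $\lambda_t(a)$ on the summand at $x$ as follows. If $\bar xt^{-1}\notin X$, it is zero. Otherwise lift the edge from $\bar x$ to $\bar xt^{-1}$ (constant if $t=1$), starting at $x$. Then map by left multiplication into the summand at the endpoint of the lift.

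Whenever $t,t',tt'\in T$, we have

$$\lambda_t(a)\lambda_{t'}(a')=\lambda_{tt'}(aa').\tag{9}$$

Indeed, if $\bar x$, $\bar xt'^{-1}$ and $\bar xt'^{-1}t^{-1}$ all lie in $X$, they span a simplex, so the two lifts have the same endpoint. Otherwise multiplication by $aa'$ factors through a zero space, and both sides vanish.

By (9), the assignments

$$d\mapsto\lambda_1(d),\qquad u_s\mapsto\lambda_s(v_s),\qquad u_s^*\mapsto\lambda_{s^{-1}}(v_s^*)$$

satisfy the relations (1) and their adjoints. In the algebraic case they make $Q$ a $U$-module.

In the C\*-case, each $Q_g$ is a Hilbert $D/\mathfrak p$-module with inner product $b^*b'+\mathfrak p$, and we take the Hilbert module direct sum. Distinct summands are sent into distinct summands, so $\|\lambda_t(a)\|\le\|a\|$. The adjoint of $\lambda_t(a)$ is $\lambda_{t^{-1}}(a^*)$. So the assignments define a \*-representation of $U$.

Fix a base vertex over $1$, and let $\xi$ be the class of $1$ in its summand. Suppose $w=(1,g_1,\dots,g_{n-1},1)$ is a noncontractible loop in $X$, and let $y\in E_w^*$. By construction, $y\xi$ is the class of $\Phi(y)$ in the summand at the endpoint of the lift of $w$. This is not the base summand.

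On the other hand, $\Phi(y)\in D$, so injectivity forces $y\in D$. Thus $y$ preserves the base summand. It follows that $\Phi(y)\in\mathfrak p$.

Hence $B_w^*\subseteq\mathfrak p$. By (6), $I_{g_{n-1}}\cdots I_{g_1}\subseteq\mathfrak p$. This contradicts primeness, since every $g_i$ lies in $X$. ∎

**Proof of Theorem B(3).** We are in the algebraic case. For $m\in M$, the space $B_m^*$ contains an isometry, so $I_m=D$.

Let $w$ be a path in $M$ ending at $m$. By (6), $B_w=B_m$, so $E_wE_w^*=D$. If $x\in E_w\cap\ker\Phi$, then $E_w^*x=0$ and hence $x=0$. So $\Phi:E_w\to B_m$ is bijective. By (7) and simple connectedness, $E_w$ depends only on $m$. Call it $V_m$. Then

$$V_mV_n=V_{mn},\qquad V_mV_m^*=D,\qquad V_m^*V_m\subseteq D,\qquad V_{s^{-1}}=E_s^*.$$

For $y\in M\cap gM$, consider $V_yV_{g^{-1}y}^*$. Replacing $y$ by $ys^{-1}$ inserts the factor $E_s^*E_s=D$ and so changes nothing. As $M\cap gM$ is connected, this subspace depends only on $g$. Call it $Z_g$. Taking $y=1$ and $y=s^{-1}$ gives $Z_s=E_s$ and $Z_{s^{-1}}=E_s^*$.

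Given $g,h$, choose $x\in M\cap gM$ and $z\in M\cap x^{-1}ghM$. Then $y=xz$ lies in $M\cap gM\cap ghM$, and

$$Z_gZ_h=V_yV_{g^{-1}y}^*V_{g^{-1}y}V_{(gh)^{-1}y}^*\subseteq Z_{gh}.$$

Therefore $U=\sum Z_g$. Moreover $\Phi(Z_g)=B_yB_{y^{-1}g}\supseteq I_yB_g=B_g$.

Finally, if $a\in Z_g\cap\ker\Phi$, then $V_y^*aV_{g^{-1}y}\subseteq D\cap\ker\Phi=0$. Multiplying by $V_y$ on the left and $V_{g^{-1}y}^*$ on the right gives $a=0$. So $\Phi$ maps each $Z_g$ bijectively onto $B_g$, and is an isomorphism. ∎

## 5. Examples without the Ore condition

In the examples below, $N$ is abelian and $N/H$ is torsion. The simple $\mathbb C[N/H]$-modules are then the unitary characters. By Lemma 2.2, Theorems A and B involve the same sets

$$X_\psi=\{g\in G:\psi\text{ is trivial on }gHg^{-1}\},\qquad\psi\in\widehat{N/H}.$$

These are lower sets: $X_\psi S^{-1}=X_\psi$.

### 5.1 Proof of Theorem C

Let $Y$ be the universal cover of the Salvetti complex of $G$. It is a CAT(0) cube complex with vertex set $G$; see [BB]. For $X\subseteq G$, let $Y(X)$ be the union of the cubes whose vertices all lie in $X$.

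Orient each edge from $g$ to $ga$, where $a$ is a vertex of $\Lambda$. This gives every hyperplane a positive and a negative side, in a $G$-invariant way. Let $A_g$ be the set of hyperplanes having $g$ on their positive side.

We use two standard facts about CAT(0) cube complexes. A shortest edge path crosses exactly the hyperplanes separating its endpoints, once each. A nonempty intersection of vertex half-spaces spans a convex, hence contractible, subcomplex.

The first fact gives

$$g\le h\iff A_g\subseteq A_h.\tag{10}$$

So $hS^{-1}$ is an intersection of negative half-spaces, and $Y(hS^{-1})$ is contractible.

**Lemma 5.1.** *If $X$ is a lower set, then $\Delta(X)$ and $Y(X)$ are homotopy equivalent.*

*Proof.* Send each cube of $Y(X)$ to its greatest vertex. This is an order-preserving map from the face poset to $X$. The preimage of $\{g:g\le h\}$ is the face poset of the contractible complex $Y(hS^{-1})$. By Quillen's fibre lemma [Q, Proposition 1.6], a poset map for which all such preimages are contractible is a homotopy equivalence. ∎

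*Part 1.* Let $\chi:G\to\mathbb Z$ send every vertex of $\Lambda$ to $1$. Then $gHg^{-1}=2^{-\chi(g)}\mathbb Z$. So the sets $X_\psi$ are exactly $G$ and the sets $\{\chi\le n\}$ with $n\ge0$. Put $Y_n=Y(\{\chi\le n\})$. Since $Y$ is contractible, it remains to show that $Y_n$ is connected, or simply connected, exactly when $\Lambda$ is. This is due to [BB], and we recall the argument.

The cubes with greatest vertex $v$ form a cone with apex $v$. Its base $\Lambda_v$, the union of their faces missing $v$, is homeomorphic to $\Lambda$. The complex $Y_{n+1}$ is obtained from $Y_n$ by coning off the $\Lambda_v$ with $\chi(v)=n+1$. If $\Lambda$ is connected, these attachments preserve $\pi_0$. If it is simply connected, they also preserve $\pi_1$. As $\bigcup Y_n=Y$ is contractible, this proves one direction.

Conversely, fix $v$ with $\chi(v)=n+1$. Project $Y_n$ along geodesics to the link of $v$. Then fold the link onto $\Lambda$ by sending the directions $a$ and $a^{-1}$ to $a$. The composite restricts to a homeomorphism on $\Lambda_v$. So $\Lambda$ is a retract of $Y_n$, which proves the other direction.

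*Part 2.* Let $N$ be the direct sum of copies of $\mathbb Z/2$ indexed by the hyperplanes, with $G$ permuting the summands. Let $H$ be the sum over $A_1$. Then $gHg^{-1}$ is the sum over $A_g$, which differs from $A_1$ by a finite set. By (10), the standing assumptions hold and $S=\{g:g^{-1}Hg\subseteq H\}$.

For a character $\psi$, let $\mathcal F$ be the set of hyperplanes on whose summands $\psi$ is nontrivial. Then $X_\psi=\{g:A_g\cap\mathcal F=\emptyset\}$ is an intersection of negative half-spaces containing $1$. By Lemma 5.1, $\Delta(X_\psi)$ is contractible. ∎

**Remark.** Suppose $\Lambda$ is simply connected. Take any Hecke pair $(N,H)$ and any automorphism $\theta$ of $N$ such that $\theta^{-1}(H)$ is a finite-index subgroup of $H$. Let every vertex act by $\theta$. Then Theorem B(3) applies with $M=\{\chi\le0\}$, since each $M\cap gM$ is a translate of $M$. So $\Phi_{\rm alg}$ is an isomorphism, whether or not (F) holds.

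### 5.2 Integer matrices

Laca and Larsen treat the monoid of all integer matrices of positive determinant. The criterion handles every matrix monoid containing the positive scalars.

**Corollary 5.2.** *Let $S$ be a monoid of nonsingular integer $d\times d$ matrices containing the positive integer scalars. Let $G=\langle S\rangle$ act on $\mathbb Q^d$ by inverse transposes. For the pair $(\mathbb Q^d\rtimes G,\mathbb Z^d)$, both canonical maps are surjective. They are bijective if and only if the natural map from the universal group of $S$ to $G$ is an isomorphism.*

*Proof.* For each finite $F\subseteq G$, clearing denominators gives a scalar $z\in S$ with $Fz^{-1}\subseteq X_\psi$. On the complex of any lower set, translation by $z^{-1}$ is homotopic to the identity, since it preserves order and $gz^{-1}\le g$. Paths and null-homotopies can thus be moved from $\Delta(G)$ into $\Delta(X_\psi)$. So every $X_\psi$ is connected, and is simply connected if $G$ is.

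The trivial character has $X_\psi=G$. Hence the maps are bijective exactly when $G$ is simply connected.

Now apply Theorem B to $\Gamma=G$ with $N=H=1$. There $\mathbb C\rtimes S$ is the group algebra of the universal group of $S$. So $G$ is simply connected exactly when it is that universal group. ∎

For example, let $S$ be generated by the positive integer scalars and the matrices $\begin{pmatrix}1&k\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\k&1\end{pmatrix}$. For both $k=1$ and $k=2$, it is the product of $\mathbb N^\times$ and a free monoid of rank two. For $k=2$ we have $G=\mathbb Q_{>0}^\times\times F_2$, and the presentation holds. For $k=1$ we have $G=\mathbb Q_{>0}^\times\times SL_2(\mathbb Z)$, and it fails.

## 6. Proof of Theorem D

For a finite subgroup $H$ of $\Gamma$, identify $\mathcal H(\Gamma,H)$ with $p\mathbb C[\Gamma]p$, where $p$ is the averaging idempotent of $H$. Then $\langle\gamma\rangle=p\gamma p$, and this element has $L^1$-norm one.

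**Part 1.** Let $\Gamma$ be the group of affine maps $x\mapsto\pm2^kx+b$, with $k\in\mathbb Z$ and $b\in\mathbb Z[\frac12]$. Let $N$ be the subgroup with $k=0$, and let $H=\{x\mapsto\pm x\}$. The map $s:x\mapsto2x$ commutes with $H$. So $\Gamma=N\rtimes\langle s\rangle$ satisfies the hypotheses of [LL], with $S=\{s^k:k\ge0\}$.

Write $\tau_b$ for translation by $b$. Put $x_b=p(\tau_b+\tau_{-b})$ and $v=ps$. The self-adjoint elements $x_b$ span $\mathcal H(N,H)$, the element $v$ is unitary, and the $x_bv^k$ span $\mathcal H(\Gamma,H)$. We have

$$x_bx_c=x_{b+c}+x_{b-c},\qquad vx_bv^*=x_{2b}=x_b^2-2.$$

In a unital \*-representation on a Hilbert space, the spectrum of $x_b$ is a compact subset of $\mathbb R$ invariant under $\lambda\mapsto\lambda^2-2$. It therefore lies in $[-2,2]$. So $C_u^*(\Gamma,H)$ exists.

For every real $t$, the formula $x_b\mapsto2\cosh(tb)$ defines a \*-character of $\mathcal H(N,H)$. So $C_u^*(N,H)$ does not exist.

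On finitely supported sequences indexed by $\mathbb Z$, the formulas

$$x_b\delta_k=2\cosh(2^{-k}b)\,\delta_k,\qquad v\delta_k=\delta_{k+1}$$

define a \*-representation of $\mathcal H(\Gamma,H)$ in which $x_1$ is unbounded.

**Part 2.** Let

$$W=\langle r_1,\dots,r_4\mid r_i^2=1,\ (r_ir_j)^3=1\ (i\ne j)\rangle,\qquad K=\{1,r_1\}.$$

Put $e_i=(1+r_i)/2$ and $p=e_1$. The generators are all conjugate, so we may choose $g_i\in W$ with $e_i=g_ipg_i^{-1}$ and $g_1=1$. Define

$$x_{ij}=pg_i^{-1}g_jp=g_i^{-1}e_ie_jg_j.$$

The $e_i$ generate $\mathbb C[W]$ as a unital algebra, and

$$pe_{i_1}\cdots e_{i_k}p=x_{1i_1}x_{i_1i_2}\cdots x_{i_k1}.$$

So the $x_{ij}$ generate $\mathcal H(W,K)$.

The element $x_{ij}^*x_{ij}=g_j^{-1}e_je_ie_jg_j$ lies in the group algebra of a finite group. It is therefore annihilated by a nonzero polynomial without constant term. This bounds $\|x_{ij}\|$ uniformly over all \*-representations, so $C_u^*(W,K)$ exists.

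On $\mathbb R^4$ with basis $\varepsilon_1,\dots,\varepsilon_4$, let $\beta(\varepsilon_i,\varepsilon_i)=1$ and $\beta(\varepsilon_i,\varepsilon_j)=-\frac12$ for $i\ne j$. The geometric representation of $W$, tensored with the sign character, is

$$\rho(r_i)\xi=2\beta(\xi,\varepsilon_i)\varepsilon_i-\xi.$$

It preserves $\beta$, and $\rho(p)\xi=\beta(\xi,\varepsilon_1)\varepsilon_1$ has rank one. Hence

$$\varphi(pgp)=\beta(\rho(g)\varepsilon_1,\varepsilon_1)$$

defines a character of $\mathcal H(W,K)$. These values are real and unchanged under $g\mapsto g^{-1}$, so $\varphi$ is a \*-character.

For $y=r_4r_3r_2$ one computes

$$\rho(y)\varepsilon_1=-(\varepsilon_1+\varepsilon_2+2\varepsilon_3+4\varepsilon_4),\qquad\varphi(\langle y\rangle)=\tfrac52.$$

So $\langle y\rangle$ has norm at least $\frac52$ in $C_u^*(W,K)$. Its norm is at most $1$ in both $C^*(L^1(W,K))$ and $C_p^*(W,K)$. Neither canonical map is isometric, so neither is injective.

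**Part 3.** With $W$, $K$ and $y$ as above, put

$$N=\bigoplus_{n\in\mathbb Z}W,\qquad H=\bigoplus_{n<0}K,\qquad\Gamma=N\rtimes\langle s\rangle,$$

where conjugation by $s$ moves coordinate $n$ to coordinate $n+1$. Then $(N,H)$ is a Hecke pair, and $s^{-1}Hs$ has index two in $H$. So the hypotheses of [LL] hold.

The algebra $\mathcal H(N,H)$ is the infinite tensor product of copies of $\mathcal H(W,K)$ for $n<0$ and of $\mathbb C[W]$ for $n\ge0$. By part 2 it has an enveloping C\*-algebra. So does $\mathcal H(\Gamma,H)$, which is generated by it and the isometry $v_s$.

Write $y_n$ for $y$ placed in coordinate $n$. Using $\varphi$ in coordinate $-1$ and the augmentation character elsewhere shows that $\|\langle y_{-1}\rangle\|\ge\frac52$ in $C_u^*(N,H)$.

However, $y_0$ centralizes $H$, so $\langle y_0\rangle$ is unitary. By (2),

$$\langle y_{-1}\rangle=v_s^*\langle y_0\rangle v_s.$$

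Hence $\|\langle y_{-1}\rangle\|\le1$ in $C_u^*(\Gamma,H)$, and the canonical map is not injective. ∎
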